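\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}

\title[On runs and changes of parity]
{On runs and changes of parity for the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(n)$ be the partition function. We prove Bertrand's postulate for its parity: for every positive integer $n\ne3$, both parities occur among $p(n),\dots,p(2n)$. For large $n$, the endpoint $2n$ may be replaced by $3n/2$. Earlier results give the endpoint $n^{4/3+\varepsilon}$. We obtain a linear bound modulo every prime $\ell$, in every arithmetic progression on which $p$ does not vanish identically modulo $\ell$. We also show that the number of changes of parity up to $X$ exceeds $X^{0.61}$ for arbitrarily large $X$.
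\end{abstract}

\maketitle

\section{Introduction}

Put $q=e^{2\pi iz}$ for $z$ in the upper half plane. The number $p(n)$ of partitions of $n$ is a Fourier coefficient of a modular form of weight $-1/2$. Indeed, the Dedekind eta function satisfies
\[
\eta(24z)^{-1}=q^{-1}\prod_{m\ge1}(1-q^{24m})^{-1}=\sum_{n\ge0}p(n)q^{24n-1}.
\]
The computations of Parkin and Shanks \cite{PS} suggest that successive parities of $p(n)$ behave like independent tosses of a fair coin (see also \cite[\S1]{On2}). This leads to two questions on consecutive values. How far can a run of equal parities starting at $n$ extend? How often does the parity change?

In 1959, Kolberg \cite{Ko} proved that every run is finite. His argument uses Euler's recurrence, and it shows that a run starting at $n$ ends by $O(n^2)$ (cf.\ \cite{Mi}). Ono \cite{On1} and Radu \cite{Ra} proved that both parities occur infinitely often in every arithmetic progression. Wang \cite{Wa} has shown that each parity occurs $\gg X^{3/4}/(\log X\log\log X)$ times up to $X$. It follows that a run starting at $n$ ends by $O(n^{4/3+\varepsilon})$, and we know of no better bound in the literature. Wang's theorem does not give a power of $X$ for the number of changes. The older method of multiplying by a theta series \cite{NRS,Ah,Ei} does, with the exponent $1/2$; see Lemma~\ref{base}.

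Our first result is a linear bound for runs.
\vspace{5pt}

\noindent{\bf Theorem 1.}
\begin{itemize}
\item[(1)] If $n\ge1$ and $n\ne3$, then $p(m)$ takes both parities on $n\le m\le2n$.
\item[(2)] If $n$ is sufficiently large, then $p(m)$ takes both parities on $n\le m\le3n/2$.
\end{itemize}
\vspace{5pt}

The exception is necessary, since $p(3),\dots,p(6)$ are $3,5,7,11$. The proof uses explicit rational approximations to the $q$-exponential function. Such approximations are familiar from the theory of irrationality measures \cite{Bu,LLM}, and the simplest one is the truncation in Shanks' proof of the pentagonal number theorem \cite{Sh}. We keep the degree of the denominator small by cancelling cyclotomic factors in characteristic~$2$.

A linear bound also holds for other moduli and in arithmetic progressions, where it strengthens the theorem of Ono and Radu. It excludes all linear recurrences of order at most $n$, and not only constant runs.
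\vspace{5pt}

\noindent{\bf Theorem 2.}
Let $\ell$ be a prime and $0\le r<t$. Put $u_m=p(tm+r)\bmod\ell$, and suppose that $u_m\ne0$ for some $m$. Then there is an integer $C\ge2$ with the following property. For every $n\ge1$ and every nonzero $(b_0,\dots,b_n)\in\F_\ell^{n+1}$, we have $\sum_ib_iu_{m-i}\ne0$ for some $m$ with $2n\le m\le Cn$. In particular, $u_m$ is not constant on $n\le m\le Cn$.
\vspace{5pt}

By \cite{Ra}, the hypothesis always holds if $\ell=2$ or $3$. Theorem~2 follows from a bound for rational approximations to any non-constant modular form modulo $\ell$. This bound is an analogue in characteristic $\ell$ of a special case of Philibert's zero estimate for the $j$-function \cite{Ph}. The transcendence of $j$ over $\F_\ell(q)$ is due to Voloch \cite{Vo}.

For the second question, put
\[
T_h(X)=\#\{0\le n\le X\mid p(n+h)\not\equiv p(n)\bmod2\}\qquad(h\ge1).
\]

\noindent{\bf Theorem 3.}
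For every $h\ge1$, we have
\[
\limsup_{X\to\infty}\frac{\log T_h(X)}{\log X}\ge\sqrt{\frac38}=0.612\ldots.
\]
The same bound holds for the number of $n\le X$ with $p(n+h)\equiv p(n)\bmod2$.
\vspace{5pt}

Here we use the action of Hecke operators on $\eta^{-1}$ modulo $2$, which also underlies \cite{JKZ} and \cite{Wa}. Our results remain far from the conjectured behaviour. We cannot replace $3/2$ by $1+\varepsilon$ in Theorem~1, and Theorem~3 passes the exponent $1/2$ only along an unbounded sequence of $X$.

Theorem~1 is proved in Section~\ref{runs}. Section~\ref{approx} treats rational approximations to modular forms and proves Theorem~2. Theorem~3 is proved in Section~\ref{count}. These three sections are independent. Section~\ref{examples} contains examples and an application to partitions with forbidden parts.

\section{Linear relations modulo 2, the length of a run}\label{runs}

In this section all series lie in $\F_2[[q]]$. Put
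\[
P=\sum_{n\ge0}p(n)q^n,\qquad V_a=\prod_{i=1}^a(1+q^{2i}),\qquad W_k=\prod_{i=1}^k(1+q^{2i-1}).
\]
Then $\deg V_a=a(a+1)$ and $\deg W_k=k^2$. Euler's identity $\prod_i(1+q^i)(1-q^{2i-1})=1$ gives $P=\prod_{i\ge1}(1+q^{2i-1})$. Hence Euler's expansion of the $q$-exponential function gives
\begin{equation}\label{euler}
\frac{P}{W_k}=\sum_{l\ge0}\frac{q^{2kl+l^2}}{V_l}\qquad(k\ge0).
\end{equation}

\begin{lem}\label{window}
Let $a,b,k\ge0$ be integers. Let $\Lambda\in\F_2[q]$ be a common multiple of $V_a$ and $(1+q)V_bW_{k+b}$ with $\Lambda(0)=1$. Put
\begin{align*}
N&=(a+b+1)(a+b+1+2k)+2ab+b(b+1),\\
L&=\deg\Lambda+2ab-k^2.
\end{align*}
If $\deg\Lambda+2a(k+b)<N$, then $p(m)$ takes both parities on $N-L\le m\le N$.
\end{lem}

\begin{proof}
The hypothesis implies $L<N$. Write
\[
G(Y)=\prod_{i=1}^b(Y+q^{2(a+i)})=\sum_{i=0}^bg_iY^i,\qquad e=2ab+b(b+1).
\]
Each $g_i\in\F_2[q]$ has degree at most $e$. Put
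\[
B=\sum_{i=0}^b\frac{g_i\Lambda}{V_bW_{k+i}}.
\]
Every summand is a polynomial divisible by $1+q$, of degree at most $L$. Thus $B=\sum_{i=0}^L\beta_iq^i$ with $\sum_i\beta_i=0$. By (\ref{euler}),
\begin{equation}\label{BP}
BP=\sum_{l\ge0}\frac{\Lambda}{V_l}\cdot\frac{G(q^{2l})}{V_b}\cdot q^{2kl+l^2}.
\end{equation}

Suppose that $l\le a$. Then $\Lambda/V_l$ is a polynomial. Moreover,
\[
\frac{G(q^{2l})}{V_b}=q^{2lb}\frac{V_{a-l+b}}{V_{a-l}V_b}
\]
is a monomial times a Gaussian binomial coefficient, and it has degree $2ab$. So the $l$-th term of (\ref{BP}) is a polynomial of degree
$\deg\Lambda+2ab+(2k-1)l<N$.

If $a<l\le a+b$, then $G(q^{2l})=0$. If $l>a+b$, then the $l$-th term begins with $q^{2kl+l^2+e}$. This exponent is $N$ for $l=a+b+1$, and it increases with $l$.

The coefficient of $q^N$ in (\ref{BP}) is therefore $1$, that is,
\begin{equation}\label{relation}
\sum_{i=0}^L\beta_i\,p(N-i)=1\quad\text{in }\F_2.
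\end{equation}
Since $\sum_i\beta_i=0$, the numbers $p(N-i)$ cannot all have the same parity.
\end{proof}

\begin{lem}\label{simple}
For every $k\ge1$, $p(m)$ takes both parities on $5k^2+2k\le m\le8k^2$.
\end{lem}

\begin{proof}
Take $a=2k-1$, $b=0$ and $\Lambda=V_a$. The product $W_k^2=\prod_{i\le k}(1+q^{2(2i-1)})$ divides $V_a$, so $(1+q)W_k$ divides $\Lambda$. We have $N=8k^2$, $L=3k^2-2k$ and $\deg\Lambda+2ak=8k^2-4k$. Thus Lemma~\ref{window} applies.
\end{proof}

\begin{lem}\label{refined}
For every sufficiently large integer $u$, $p(m)$ takes both parities on
$408u^2\le m\le611u^2+54u+1$.
\end{lem}

\begin{proof}
Take $a=13u$, $b=2u$ and $k=11u$, so that $k+b=a$. Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and put
\[
\Lambda=V_a\prod_{a<d<2a,\ d\text{ odd}}\Phi_d.
\]
We claim that $(1+q)W_a$ divides $\Lambda/V_b$. A root $\zeta\in\overline{\F}_2$ of $(1+q)W_a$ has odd order $d<2a$. If $d>a$, then it is a simple root, and it is a root of $\Phi_d$.

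If $d\le a$, put $v=\lfloor a/d\rfloor\ge1$. Each factor $1+q^{2i-1}$ is separable. Hence $\zeta$ has multiplicity at most $v+1$ in $(1+q)W_a$, also when $d=1$. On the other hand, $\zeta$ is at least a double root of $1+q^{2i}$ whenever $d\mid i$. Since $b\le a/6$, its multiplicity in $V_a/V_b$ is at least
\[
2(v-\lfloor v/6\rfloor)\ge v+1.
\]
The claim follows.

The sum of Euler's function over odd $d\le x$ is asymptotic to $2x^2/\pi^2$. Hence, for large $u$,
\[
\deg\Lambda=\Bigl(1+\frac6{\pi^2}+o(1)\Bigr)169u^2\le272u^2.
\]
We have $N=611u^2+54u+1$, $\deg\Lambda+2a(k+b)\le610u^2$ and $L\le203u^2$. Lemma~\ref{window} now gives the assertion.
\end{proof}

\begin{thm}\label{main1}\leavevmode
\begin{itemize}
\item[(1)] If $n\ge1$ and $n\ne3$, then $p(m)$ takes both parities on $n\le m\le2n$.
\item[(2)] If $n$ is sufficiently large, then $p(m)$ takes both parities on $n\le m\le3n/2$.
\end{itemize}
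\end{thm}

\begin{proof}
(1) Suppose that $n\ge200$, and let $k$ be the least positive integer with $5k^2+2k\ge n$. Then $k\ge7$. If $k=7$, then $4k^2=196\le n$. If $k\ge8$, then minimality gives $n\ge5k^2-8k+4\ge4k^2$. In both cases the interval of Lemma~\ref{simple} lies in $[n,2n]$.

For $n<200$ with $n\ne3$, the interval $[n,2n]$ contains one of the following pairs $\{m,m+1\}$.
\[
\begin{array}{r|rr}
m&p(m)&p(m+1)\\\hline
1&1&2\\
2&2&3\\
7&15&22\\
14&135&176\\
24&1575&1958\\
49&173525&204226\\
99&169229875&190569292\\
199&3646072432125&3972999029388
\end{array}
\]

(2) Let $u$ be the least positive integer with $408u^2\ge n$. The upper endpoint in Lemma~\ref{refined} is then $(611/408+o(1))n$, and $611/408<3/2$.
\end{proof}

\section{Rational approximations to modular forms modulo $\ell$}\label{approx}

Let $\ell$ be a prime and $K=\overline{\F}_\ell$. We write $\ord$ for the $q$-adic valuation of $K((q))$. In this section, a modular form means a weakly holomorphic form of integral or half-integral weight on a congruence subgroup, with expansion in $\Z((q))$. A bar denotes reduction modulo $\ell$. Let $E_w$ be the normalized Eisenstein series of weight $w$, and put $\Delta=\eta^{24}$ and $j=E_4^3/\Delta$.

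\begin{lem}\label{algebraic}
If $f$ is a modular form, then $\bar f$ is algebraic over $K(\bar j)$.
\end{lem}

\begin{proof}
If $\ell\le3$, then $\bar E_4=1$ and $\bar\Delta=1/\bar j$. If $\ell\ge5$, then $\bar E_{\ell-1}=1$, and $E_{\ell-1}^{12}/\Delta^{\ell-1}$ is a polynomial in $j$ with $\ell$-integral coefficients. In both cases $\bar\Delta$ is algebraic over $K(\bar j)$.

Let $w$ be the weight of $f$. Then $g=f^{24}\Delta^{-2w}$ is a modular function, so it is algebraic over $\mathbb{C}(j)$. Since $g$ and $j$ have rational coefficients, there is a relation $H(j,g)=0$ with $H\in\Z[X,Y]$ primitive. Its reduction is a nonzero polynomial, and $\bar j$ is transcendental over $K$. Hence $\bar g$ is algebraic over $K(\bar j)$, and so is $\bar f$.
\end{proof}

Fix a prime $\lambda\ne\ell$, and let $\sigma$ be the $K$-embedding of $K((q))$ into itself given by $q\mapsto q^\lambda$. For algebraically dependent $x,y\in K((q))\setminus K$, put
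\[
\delta(x,y)=\frac{[\mathcal{K}:K(y)]}{[\mathcal{K}:K(x)]},
\]
where $\mathcal{K}$ is any finite extension of $K(x,y)$. This ratio does not depend on $\mathcal{K}$, and
\begin{equation}\label{delta}
\delta(x,y)\delta(y,y')=\delta(x,y'),\qquad\delta(\sigma x,\sigma y)=\delta(x,y).
\end{equation}
If $\Psi(x,y)=0$ with $\Psi\in K[X,Y]$ irreducible, then $\delta(x,y)=\deg_X\Psi/\deg_Y\Psi$.

\begin{lem}\label{equation}
Let $f$ be a modular form with $\bar f\notin K$. Then there is $\Psi\in K[X,Y]$ such that $\Psi(\bar f,\sigma\bar f)=0$, while $\Psi(R,\sigma R)\ne0$ for every $R\in K(q)\setminus K$.
\end{lem}

\begin{proof}
The modular polynomial of level $\lambda$ has degree $\lambda+1$ in each variable, and it remains irreducible over $K$ by Igusa \cite{Ig}. Hence $\delta(\bar j,\sigma\bar j)=1$. By Lemma~\ref{algebraic} and (\ref{delta}),
\[
\delta(\bar f,\sigma\bar f)=\delta(\bar f,\bar j)\,\delta(\bar j,\sigma\bar j)\,\delta(\sigma\bar j,\sigma\bar f)=1.
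\]
So the irreducible relation $\Psi$ between $\bar f$ and $\sigma\bar f$ has the same degree in both variables. If $\Psi(R,\sigma R)=0$, then $\delta(R,\sigma R)=1$. But the rational function $\sigma R$ has degree $\lambda\deg R$, so $\delta(R,\sigma R)=\lambda$.
\end{proof}

\begin{prop}\label{measure}
Let $f$ be a modular form with $\bar f\notin K$. Then there is an integer $C_f\ge1$, depending on $f$ and $\ell$, such that
\[
\ord(B\bar f-A)\le C_fN
\]
for every $N\ge1$ and all $A,B\in K[q]$ of degree at most $N$ with $B\ne0$.
\end{prop}

\begin{proof}
Put $R=A/B$ and $v=\ord(\bar f-R)$. Since $\ord B\le N$, it is enough to prove that $v$ is at most a constant times $N$. This is clear if $v<0$. It is also clear if $R\in K$, because $\bar f$ is not constant.

Otherwise, take $\Psi$ from Lemma~\ref{equation}, of degree at most $d$ in each variable. Then $B^d(\sigma B)^d\Psi(R,\sigma R)$ is a nonzero polynomial of degree at most $d(1+\lambda)N$. Hence
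\[
\ord\Psi(R,\sigma R)\le d(1+\lambda)N.
\]
Put $e=\max(0,-\ord\bar f)$. Both $R$ and $\bar f$ have order at least $-e$. Subtracting $\Psi(\bar f,\sigma\bar f)=0$ term by term, we obtain
\[
\ord\Psi(R,\sigma R)\ge v-d(1+\lambda)e.
\]
Therefore $v\le d(1+\lambda)(N+e)$.
\end{proof}

\begin{thm}\label{main2}
Let $\ell$ be a prime and $0\le r<t$. Put $u_m=p(tm+r)\bmod\ell$, and suppose that $u_m\ne0$ for some $m$. Then there is an integer $C\ge2$ with the following property. For every $n\ge1$ and every nonzero $(b_0,\dots,b_n)\in\F_\ell^{n+1}$, we have $\sum_ib_iu_{m-i}\ne0$ for some $m$ with $2n\le m\le Cn$. In particular, $u_m$ is not constant on $n\le m\le Cn$.
\end{thm}

\begin{proof}
The series $f=\sum_{m\ge0}p(tm+r)q^{24(tm+r)-1}$ is a linear combination of translates of $\eta(24z)^{-1}$ by multiples of $1/(24t)$. Hence it is a modular form. It has no constant term and $\bar f\ne0$, so Proposition~\ref{measure} applies. Put $C=2C_f$ and $B=q\sum_ib_iq^{24ti}$. With $u_m=0$ for $m<0$, we have
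\[
B\bar f=\sum_{m\ge0}\Bigl(\sum_ib_iu_{m-i}\Bigr)q^{24(tm+r)}.
\]
Let $A$ be the sum of the terms with $m<2n$. Both $A$ and $B$ have degree at most $48tn$. So $\ord(B\bar f-A)\le24tCn$, which is the first assertion. For the second, take $(b_0,\dots,b_n)=(1,-1,0,\dots,0)$.
\end{proof}

\section{The number of changes of parity}\label{count}

We return to characteristic $2$. Let $\cU$ be the set of positive integers prime to $6$. In $\F_2((q))$, put
\[
F=\sum_{n\in\Z}c(n)q^n=\sum_{m\ge0}p(m)q^{24m-1},\qquad D=F^{-1}.
\]
The theta expansions of $\eta$ and $\eta^3$ give
\begin{equation}\label{theta}
D=\sum_{s\in\cU}q^{s^2},\qquad D^3=\sum_{s>0,\ s\text{ odd}}q^{3s^2}.
\end{equation}
Fix $h\ge1$, and put $H=24h$. Implied constants may depend on $h$. We set
\[
\cA=\{n\in\Z\mid c(n)\ne c(n-H)\},\qquad A(x)=\#\{n\in\cA\mid n\le x\}.
\]
Then $(1+q^H)F=\sum_{a\in\cA}q^a$ and $A(x)=T_h(x/24)+O(1)$. The next lemma follows the method of \cite{NRS,Ah,Ei}.

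\begin{lem}\label{base}
We have $A(x)\gg\sqrt{x}/\log x$ for large $x$.
\end{lem}

\begin{proof}
We have $D^5=\sum_{s,t\in\cU}q^{s^2+4t^2}$. A prime congruent to $5$ modulo $24$ has exactly one representation $s^2+4t^2$ with $s,t>0$, and in it $s,t\in\cU$. So $D^5$ has coefficient $1$ at every such prime.

Fix a prime $\lambda\equiv3\bmod4$ with $\lambda\nmid H$. Among $\lambda^2$ consecutive terms of a progression with difference $H$, one is divisible by $\lambda$ exactly once, and there $D^5$ has coefficient $0$. It follows that $(1+q^H)D^5$ has $\gg x/\log x$ nonzero coefficients up to $x$. This series equals $D^6\sum_{a\in\cA}q^a$, which by (\ref{theta}) has $\ll A(x)\sqrt{x}$ such coefficients.
\end{proof}

For $m\in\cU$, put
\begin{equation}\label{hecke}
F_m=\sum_{n\in\Z}\Bigl(\sum_{a\mid(m,n)}c(mn/a^2)\Bigr)q^n=q^{-m}+O(q).
\end{equation}
The following lemma is the reduction of a classical property of $j^{1/3}$. For prime $m$, it is \cite[Lemma 2.3]{Wa}.

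\begin{lem}\label{faber}
We have $F_m\in\F_2[F]$ for every $m\in\cU$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\mathrm{SL}_2(\Z)$ be the kernel of the multiplier system of $\eta^8$. It has index $3$ and one cusp, and it is the inverse image of the unique Sylow $2$-subgroup of $\mathrm{SL}_2(\F_3)$. The function $\gamma=E_4/\eta^8$ is a Hauptmodul for $\Gamma$ with its pole at the cusp.

Choose a Sylow $2$-subgroup of $\mathrm{GL}_2(\F_3)$ containing the diagonal matrices. Let $\Sigma$ be the set of integral matrices of determinant $m$ whose reductions lie in this subgroup. Then $\Gamma\Sigma\Gamma=\Sigma$. The matrices
\[
\alpha=\begin{pmatrix}a&3b\\0&d\end{pmatrix},\qquad ad=m,\quad0\le b<d,
\]
represent the left $\mathrm{SL}_2(\Z)$-orbits of integral matrices of determinant $m$. They lie in $\Sigma$, and $\mathrm{SL}_2(\Z)\alpha\cap\Sigma=\Gamma\alpha$. So they also represent $\Gamma\backslash\Sigma$. Hence $\sum_\alpha\gamma(\alpha z)$ is $\Gamma$-invariant, and it is a polynomial in $\gamma$.

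Write $g(z)=\gamma(3z)=\sum_ng_nq^n$. On replacing $z$ by $3z$, we see that
\[
\sum_{ad=m}d\sum_ng_{dn}q^{an}
\]
is a polynomial in $g$. Its coefficients are integers, because $g\in q^{-1}+\Z[[q]]$. Finally $g\equiv F\bmod2$, since $E_4\equiv1$ and $(1-q^{3n})^8\equiv1-q^{24n}$. As $m$ is odd, the displayed series reduces to $F_m$.
\end{proof}

From now on, $M\ge8$ is an odd power of $2$. Put
\[
\mathcal{M}=\{M-s^2\mid s\in\cU,\ s^2<M\},\qquad\Pi_M=\prod_{m\in\mathcal{M}}m.
\]
Every $m\in\mathcal{M}$ is congruent to $7$ modulo $24$, and $\#\mathcal{M}\le\sqrt M$. The next identity is of the same kind as those in \cite[\S3.1]{Wa}.

\begin{lem}\label{identity}
We have $D(q)F(q^M)=\sum_{m\in\mathcal{M}}F_m$.
\end{lem}

\begin{proof}
The left side is $F^{M-1}$. By Lemma~\ref{faber}, the difference of the two sides lies in $\F_2[F]$. Both sides equal $\sum_{m\in\mathcal{M}}q^{-m}+O(q)$, by (\ref{theta}) and (\ref{hecke}). A polynomial in $F$ that is $O(q)$ is zero.
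\end{proof}

We remove the terms with $a>1$ in (\ref{hecke}) by a sieve. We use the following consequence of the beta sieve of dimension $2$, whose sifting limit is $4.83\ldots<5$ (see \cite[Theorem 1]{Iw} or \cite[Chapter 11]{FI}). Suppose that $\omega(\ell)<\ell$ residue classes are prescribed modulo each prime $\ell$, where $\omega(\ell)\le4$ and
\begin{equation}\label{dimension}
\prod_{w\le\ell<w'}\Bigl(1-\frac{\omega(\ell)}{\ell}\Bigr)^{-1}
\le\Bigl(\frac{\log w'}{\log w}\Bigr)^2\Bigl(1+\frac{K_0}{\log w}\Bigr)\qquad(2\le w<w').
\end{equation}
Then, for large $x$, there are $\gg x/(\log x)^2$ positive integers up to $x$ which avoid the prescribed classes for all $\ell<x^{1/5}$. The constants depend only on $K_0$.

\begin{lem}\label{sieve}
Let $x$ be large and $M\le x^{0.38}$. For any $u,v\in\Z$, the number of $t\in\cU$ with $t\le x$ such that $(t^2+u)(t^2+v)$ is prime to $\Pi_M$ is $\gg x/(\log x)^2$. The constants are absolute.
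\end{lem}

\begin{proof}
If a prime $\ell$ divides $\Pi_M$, then it is odd and $2$ is a square modulo $\ell$. So $\ell\equiv\pm1\bmod8$, and in particular $\ell\ge7$. For each prime $\ell\equiv\pm1\bmod8$, prescribe four classes which include all roots of $(t^2+u)(t^2+v)$. For $\ell=2,3$, prescribe the class $0$. For the other primes prescribe nothing. Mertens' theorem for progressions gives (\ref{dimension}) with an absolute $K_0$. Hence $\gg x/(\log x)^2$ integers $t\le x$ survive the primes below $x^{1/5}$.

The number $\Pi_M$ has $\ll\sqrt M\log M$ prime divisors. Each one that is at least $x^{1/5}$ excludes $\ll x^{4/5}$ further values of $t$. The total loss is $\ll x^{0.99}\log x$.
\end{proof}

\begin{thm}\label{main3}
For every $h\ge1$, we have
\[
\limsup_{X\to\infty}\frac{\log T_h(X)}{\log X}\ge\sqrt{\frac38}.
\]
The same bound holds for the number of $n\le X$ with $p(n+h)\equiv p(n)\bmod2$.
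\end{thm}

\begin{proof}
The limit superior equals $\beta=\limsup\log A(x)/\log x$. By Lemma~\ref{base}, $\beta\ge1/2$. Suppose that $\beta<\sqrt{3/8}$, and fix $0<\varepsilon<10^{-3}$. We have $A(x)\ll x^{\beta+\varepsilon}$ for $x\ge1$, and $A(y)\ge y^{\beta-\varepsilon}$ for arbitrarily large $y$. For such a $y$, choose an odd power $M$ of $2$ with
\[
M\asymp y^{2\beta-1+8\varepsilon},\qquad\text{and put}\quad x=\sqrt{My}\asymp y^{\beta+4\varepsilon}.
\]
Since $2\beta-1+8\varepsilon<0.233<19/81$, we have $M\le x^{0.38}$ for large $y$. Put
\[
\rho(n)=\#\{(a,t)\in\cA\times\cU\mid Ma+t^2=n\}.
\]
Call $n$ good if $n(n-HM)$ is prime to $\Pi_M$. Let $Z$ be the number of good $n\le2My$ with $\rho(n)=1$.

We first bound $Z$ from above. Multiply the identity of Lemma~\ref{identity} by $1+q^{HM}$. The left side becomes $\sum_n\rho(n)q^n$. For good $n$, only $a=1$ contributes in (\ref{hecke}), so
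\[
\rho(n)\equiv\sum_{m\in\mathcal{M}}\bigl(c(mn)+c(mn-mHM)\bigr)\bmod2.
\]
If $\rho(n)=1$, then one summand is nonzero. Passing from $mn-mHM$ to $mn$ in steps of length $H$, we find $b\in\cA$ with $m(n-HM)<b\le mn$. Here $b\le2M^2y$, and each pair $(m,b)$ arises from at most $HM$ values of $n$. Therefore
\begin{equation}\label{upper}
Z\le HM^{3/2}A(2M^2y)\ll M^{3/2}(M^2y)^{\beta+\varepsilon}.
\end{equation}

Next we bound $Z$ from below. Consider the pairs $(a,t)\in\cA\times\cU$ with $a\le y$ and $t\le x$ for which $n=Ma+t^2$ is good. They satisfy $n\le2My$. By Lemma~\ref{sieve} with $u=Ma$ and $v=M(a-H)$, their number is
\begin{equation}\label{pairs}
\gg A(y)\,y^{\beta+4\varepsilon}(\log y)^{-2}.
\end{equation}
If $\rho(n)\ge2$ for such a pair, then there is $(a',t')\in\cA\times\cU$ with
\[
a'\ne a,\qquad a'\le2y,\qquad t^2-t'^2=M(a'-a).
\]
For fixed $a$ and $a'$, the divisor bound allows $\ll y^\varepsilon$ solutions $(t,t')$. So the number of pairs with $\rho(n)\ge2$ is
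\[
\ll A(y)A(2y)y^\varepsilon\ll A(y)\,y^{\beta+2\varepsilon}.
\]
This is negligible compared with (\ref{pairs}). The remaining pairs give distinct $n$, and so $Z\gg y^{2\beta}$.

Compare this with (\ref{upper}), let $y\to\infty$, and then let $\varepsilon\to0$. We obtain
\[
2\beta\le(2\beta-1)\Bigl(\frac32+2\beta\Bigr)+\beta,
\]
that is, $\beta^2\ge3/8$. This contradiction proves the first assertion.

If $p(n+2h)\not\equiv p(n)\bmod2$, then $p(n+h)$ has the same parity as one of these two numbers. Hence the number of $n\le X+h$ with $p(n+h)\equiv p(n)\bmod2$ is at least $T_{2h}(X)/2$. The second assertion follows from the first, applied to $2h$.
\end{proof}

\section{The case of small parameters or of forbidden parts}\label{examples}

For $k=1$ and $k=2$ in Lemma~\ref{simple}, the polynomial $B$ is $1+q$ and $(1+q)(1+q^3)(1+q^4)$, respectively. Relation (\ref{relation}) then says that the sums
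\begin{gather*}
p(8)+p(7)=37,\\
p(32)+p(31)+p(29)+p(27)+p(25)+p(24)=26299
\end{gather*}
are odd. For $(a,b,k)=(2,1,0)$ and $\Lambda=V_2$ in Lemma~\ref{window}, we get $N=22$ and $B=(1+q)^3+q^6(1+q)^4$. The corresponding odd sum is
\[
p(22)+p(21)+p(20)+p(19)+p(16)+p(12)=3219.
\]

Now let $S$ be a finite set of positive integers, and let $p_S(n)$ count the partitions of $n$ with no part in $S$. For instance, $p_{\{1\}}(n)=p(n)-p(n-1)$.

\begin{cor}
There is a constant $C_S$ such that $p_S(m)$ takes both parities on $n\le m\le C_Sn$ for all large $n$. Moreover, for each parity there are arbitrarily large $X$ such that $p_S(m)$ has that parity for more than $X^{0.61}$ integers $m\le X$.
\end{cor}

\begin{proof}
Put $B=\prod_{s\in S}(1+q^s)\in\F_2[q]$, so that $\sum_mp_S(m)q^m=BP$. Let $C$ be the constant of Theorem~\ref{main2} for $\ell=2$ and $t=1$, and let $n>\deg B$. If $p_S$ had constant parity on $[n,Cn]$, then the coefficients of $(1+q)BP$ would vanish on $[2n,Cn]$. This contradicts Theorem~\ref{main2}.

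Since $B(0)=1$, there is $h\ge1$ such that $(1+q)B$ divides $1+q^h$. For $e\in\F_2$, the series $G_e=BP+e/(1+q)$ is supported exactly on the $m$ with $p_S(m)\not\equiv e\bmod2$. Its product with the polynomial $(1+q^h)/B$ differs from $(1+q^h)P$ by a polynomial. Hence
\[
T_h(X)\ll1+\#\{m\le X+h\mid p_S(m)\not\equiv e\bmod2\},
\]
and Theorem~\ref{main3} applies.
\end{proof}

\end{document}
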